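\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\bP}{\mathbf P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\oW}{\overline W}
\newcommand{\tH}{\widetilde H}
\newcommand{\an}{\mathrm{an}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\MV}{MV}
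\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Supertropical Root Sets and B\'ezout's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the common roots of $k\le n$ supertropical (in particular, tropical)
forms on projective $n$-space, without any transversality assumption. The reduced
cohomology of the root set vanishes below dimension $n-k$. In dimension $n-k$ it
embeds in the dual of the cokernel of a Macaulay matrix, so its rank is at most the
genus of a complete intersection of the same degrees. Every homology class of this
dimension lifts to every algebraic system with the given valuations. For $k=n$ this
is B\'ezout's theorem for connected components. We also prove the supertropical
B\'ezout conjecture of Izhakian and Rowen, extend it to overdetermined systems, and
determine the order of growth of each Betti number of a tropical prevariety.
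\end{abstract}

\maketitle

\section{Introduction and review}

Supertropical algebra \cite{IR1} enlarges the max-plus semiring by ghost elements,
so that the roots of a polynomial can be recognized by evaluating it. In
\cite{IR2}, Izhakian and Rowen used the permanent of the Sylvester matrix to bound
the number of isolated common points of two plane curves by the product of their
degrees. They conjectured \cite[\S6.2]{IR2} that this product also bounds the number
of connected components of the intersection. The difficulty is that root sets need
not meet properly. They may share edges, and a ghost coefficient can produce an open
set of roots.

This paper treats such improper intersections in any number of variables, and counts
cycles as well as points. Our main result, Theorem~\ref{main}, concerns the root set
$\oW$ of any $k\le n$ forms on tropical projective $n$-space. It says that $\oW$ has
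no reduced homology below dimension $n-k$, that its reduced Betti number in that
dimension obeys the classical bound, and that all of its $(n-k)$-cycles come from the
algebraic variety defined by \emph{any} lift of the equations. Thus cancellation
among the lifted equations, which may make the tropical variety much smaller than
$\oW$, can never destroy one of these cycles. For example, the loops of $\oW$ bound
from below the toric rank of the Jacobian of a complete intersection curve
(Corollary~\ref{curves}). The conjecture of \cite{IR2} is proved in
Theorem~\ref{plane}, and overdetermined systems are treated in Theorems~\ref{over}
and~\ref{betti}.

Lifting theorems for points are due to Osserman and Payne \cite{OP} for proper
intersections, and to Rabinoff \cite{Rab} and Osserman and Rabinoff \cite{OR} for
connected components in complementary dimension. Hacking \cite{Ha} and Helm and Katz
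\cite{HK} compared the homology of a variety with that of its tropicalization under
a nondegeneracy hypothesis, and Adiprasito and Bj\"orner \cite{AB} proved Lefschetz
theorems for smooth tropical varieties. We impose no condition of this kind. Ren
\cite{Ren} showed that each component of an intersection of tropical hypersurfaces
meets their stable intersection, provided the latter is nonempty, and asked for an
overdetermined version. For $k$ tropical polynomials of degree at most $d$, Davydow
and Grigoriev \cite{DG} bounded the number of isolated points by
$\binom kn d^n/(k-n+1)$, showed this to be close to sharp, and obtained a bound of
order $k^{3n-1}d^{3n}$ for the number of components. Grigoriev and Vorobjov \cite{GV}
bounded the sum of the Betti numbers by $O(k^nd^n)$ for fixed $n$. We show that the
correct order for the $j$-th Betti number is $k^{n-1-j}d^n$.

Two ingredients of the proofs are borrowed. The Mayer--Vietoris resolution of
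Section~\ref{regions} is classical; Basu \cite{Ba} used such arguments to bound
individual Betti numbers of semialgebraic sets. The Laurent expansions of
Section~\ref{resultant} follow Forsberg, Passare and Tsikh \cite{FPT} and Gelfond and
Khovanskii \cite{GK}. We now recall the notions that we need.

\subsection{Polynomials and root sets}

We use logarithmic notation, with the real numbers as tangible elements. A
\textbf{polynomial} $f=\sum_{\al\in A}c_\al\la^\al$ is given by a finite nonempty set
$A\subset\N^n$ and real numbers $c_\al$, each of which is declared to be
\textbf{tangible} or \textbf{ghost}. We use the same words for the exponent $\al$.
If all coefficients are tangible, we call $f$ \textbf{tangible}; it is then an
ordinary tropical polynomial. The \textbf{Newton polytope} of $f$ is the convex hull
of $A$.

An exponent $\al$ is \textbf{dominant} at $x\in\R^n$ if $c_\al+\al\cdot x$ is
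maximal. The \textbf{region} $U_\al$ is the set of points at which $\al$ is the only
dominant exponent. The regions are disjoint, open and convex, and some may be empty.
A point is a \textbf{root} when the value of $f$ there is ghost. Hence the
\textbf{tangible root set} of $f$ is
\[
 Z(f)=\R^n\setminus\bigcup_{\al\text{ tangible}}U_\al .
\]
For tangible $f$ this is the usual tropical hypersurface.

Tropical projective space $\TP^n$ consists of the vectors $(x_0,\dots,x_n)$ with
entries in $[-\infty,\infty)$, not all $-\infty$, modulo adding a constant. It is
homeomorphic to a simplex, with interior $\R^n$. For a form $f$ in $n+1$ variables,
the region $U_\al\subset\TP^n$ is the open set on which the term of exponent $\al$ is
finite and larger than all the others. The \textbf{projective root set} is again the
complement of the regions of the tangible exponents.

Throughout, $f_1,\dots,f_k$ are polynomials or forms of degrees $d_i\ge1$, with
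coefficients $c_{i,\al}$, regions $U_{i,\al}$ and Newton polytopes $P_i$. We write
$W\subset\R^n$ for the intersection of their tangible root sets, and
$\oW\subset\TP^n$ for the intersection of their projective root sets. For
$I\subset[k]=\{1,\dots,k\}$ put $d_I=\sum_{i\in I}d_i$ and $P_I=\sum_{i\in I}P_i$,
and let $D=d_{[k]}$. Betti numbers are denoted $b_j$, or $\tilde b_j$ when reduced.
The empty set has nonzero reduced cohomology in degree $-1$.

\subsection{Lifts}\label{lifts}

Let $K$ be a complete non-archimedean field and $S=K[z_0,\dots,z_n]$. A \textbf{lift}
of the form $f=\sum c_\al\la^\al$ is a form $F=\sum a_\al z^\al\in S$ with
$\log|a_\al|=c_\al$ for tangible $\al$, and $\log|a_\al|\le c_\al$ for ghost $\al$.

Let $\bP$ be the Berkovich analytification of $\mathbb P^n_K$, and let
$\tau:\bP\to\TP^n$ be the proper continuous map
$(\log|z_0|,\dots,\log|z_n|)$. A lift of $f$ has no zero over the region of a
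tangible exponent. So if lifts $F_1,\dots,F_k$ define $X\subset\mathbb P^n_K$, then
\[
 \Trop X:=\tau(X^\an)\subset\oW .
\]
Each point of $\TP^n$ has a basis of closed neighborhoods whose preimages are
products of closed discs and annuli. By Tate's acyclicity theorem
(cf.~\cite[Ch.~2]{Be1} and \cite[\S1.3]{Be2}), it follows that
\begin{equation}\label{tate}
 R^q\tau_*\cO(m)=0\qquad\text{for } q>0 .
\end{equation}
A section of $\cO(m)$ over such a preimage is a convergent homogeneous Laurent series
of degree $m$. No negative power of $z_a$ occurs in it if the neighborhood meets the
facet $x_a=-\infty$.

\subsection{Stable intersections}\label{stable}

For $x\in\R^n$, let $Q_i(x)$ be the convex hull of the dominant exponents of $f_i$,
and let $Q_I(x)=\sum_{i\in I}Q_i(x)$. The closed polyhedral set
\[
 \Sigma_I=\{x\in\R^n:\ \dim Q_J(x)\ge|J|\ \text{ for all } J\subset I\}
\]
is the support of the stable intersection of the tropical hypersurfaces underlying
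the $f_i$, $i\in I$. It lies in $Z(f_i)$ for each $i\in I$. By Rado's theorem,
$x\in\Sigma_I$ iff there are linearly independent vectors $v_i$, $i\in I$, with $v_i$
parallel to $Q_i(x)$. We use the following facts; see \cite{JY} and
\cite[\S3.6, \S4.6]{MS}.
\begin{enumerate}
\item $\Sigma_I\ne\emptyset$ iff $\dim P_J\ge|J|$ for all $J\subset I$.
\item Suppose $|I|=n$. Then the condition in (i) holds iff the mixed volume
$\MV_I=\MV(P_i:i\in I)$ is positive, and
$|\Sigma_I|\le\MV_I\le\prod_{i\in I}d_i$.
\item If the $f_i$ are tangible with generic coefficients, then $W=\Sigma_{[k]}$.
\end{enumerate}

\section{The regions of a system}\label{regions}

The root set may be complicated, but its complement is a union of convex sets. We
compute cohomology from that side.

\begin{definition}
For $I\subset[k]$, an \textbf{$I$-tuple} is a family $\al=(\al_i)_{i\in I}$, with
$\al_i$ a tangible exponent of $f_i$, such that
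\[
 U_\al=\bigcap_{i\in I}U_{i,\al_i}\ne\emptyset .
\]
We write $N_I$ for the set of $I$-tuples, $s(\al)=\sum_i\al_i$ and
$c_\al=\sum_ic_{i,\al_i}$. Omitting the $i$-th entry of $\al$ gives a tuple
$\al\setminus i$. The region of the empty tuple is the whole space.
\end{definition}

If $\al\ne\bt$ are $I$-tuples and $x\in U_\al\cap\R^n$, then
\begin{equation}\label{dom}
 c_\bt+s(\bt)\cdot x<c_\al+s(\al)\cdot x .
\end{equation}
Interchanging $\al$ and $\bt$, we see that $s$ is injective on $N_I$.

Let $E$ be $\R^n$ or $\TP^n$, and let $G$ be an Abelian group. For a locally closed
set $U\subset E$, write $G_U$ for the constant sheaf on $U$ extended by zero. Define a
complex of sheaves $\cN$ by
\[
 \cN^{-j}=\bigoplus_{|I|=j}\ \bigoplus_{\al\in N_I}G_{U_\al},\qquad 0\le j\le k .
\]
Its differential is the alternating sum of the inclusions
$G_{U_\al}\to G_{U_{\al\setminus i}}$. Let $\cN'$ be the quotient of $\cN$ by the
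subcomplex $\cN^0=G_E$.

\begin{lemma}\label{resol}
The complex $\cN$ is a resolution of the constant sheaf on the root set. The
hypercohomology of $\cN'$ is the reduced cohomology of the root set, and
$\cN\to\cN'$ induces the natural map to reduced cohomology.
\end{lemma}

\begin{proof}
Given $x$, let $T$ be the set of $i$ for which $x$ is not a root of $f_i$. For
$i\in T$, the point $x$ lies in exactly one region of $f_i$. So the stalk $\cN_x$ is
the augmented chain complex of the simplex on $T$. This is exact when
$T\ne\emptyset$, and is $G$ in degree $0$ otherwise. Hence, if $Y$ denotes the root
set, $\cN$ resolves $G_Y$ and $\cN'$ resolves $G_{E\setminus Y}$ placed in degree
$-1$. Finally $H^j(E,\cN')=H^{j+1}(E,Y;G)=\tH^j(Y;G)$, since $E$ is contractible.
\end{proof}

We fix an orientation of $\R^n$. For any nonempty open convex $U\subset\R^n$, the
cohomology $H^*_c(U;G)$ is then $G$, concentrated in degree $n$, and inclusions of
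such sets induce the identity.

\subsection{Projective root sets}

A tuple $\al$ is \textbf{positive} if all $n+1$ coordinates of $s(\al)$ are positive.

\begin{proposition}\label{proj}
$\tH^*(\oW;G)$ is the cohomology of the complex $C$ in which $C^{n-j}$, for
$1\le j\le k$, is a direct sum of copies of $G$ indexed by the positive $I$-tuples
with $|I|=j$. The differential takes $\al$ to $\sum_i\pm(\al\setminus i)$, where
tuples that are not positive count as zero.
\end{proposition}

\begin{proof}
Since $\TP^n$ is compact, $H^*(\TP^n,G_{U_\al})=H^*_c(U_\al;G)$. If $\al$ is
positive, then at any boundary point of $\TP^n$ one of the terms chosen by $\al$ is
$-\infty$. Thus $U_\al$ is an open convex subset of $\R^n$, and we get $G$ in degree
$n$.

Suppose instead that $\al$ is nonempty and that none of its entries involves the
variable $\la_a$. Then $U_\al$ does not contain the vertex of $\TP^n$ at which only
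$x_a$ is finite. The complement of this vertex is $\TP^{n-1}\times[-\infty,\infty)$,
with last coordinate $x_a-\max_{b\ne a}x_b$. Decreasing $x_a$ does not change the
chosen terms and does not increase any other. So each nonempty fiber of
$U_\al\to\TP^{n-1}$ is a half-open interval $[-\infty,t)$. These fibers have no
compactly supported cohomology, and therefore $H^*_c(U_\al;G)=0$.

All terms of $\cN'$ thus have cohomology in degree $n$ only, and the assertion follows
from Lemma~\ref{resol}.
\end{proof}

\subsection{Tangible root sets}

In $\R^n$ the dimensions of the Newton polytopes intervene. An $I$-tuple $\al$ is
\textbf{interior} if $s(\al)$ lies in the relative interior of $P_I$.

\begin{lemma}\label{oneregion}
If the $I$-tuple $\al$ is interior, then $H^*(\R^n,G_{U_\al})$ is $G$, concentrated
in degree $\dim P_I$. Otherwise it is zero.
\end{lemma}

\begin{proof}
The group in question is $H^*(\R^n,\R^n\setminus U_\al;G)$. The polyhedron $U_\al$ is
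defined by inequalities $(\bt-\al_i)\cdot x<\text{const}$. Its recession cone is the
normal cone of $P_I$ at $s(\al)$, and its lineality space consists of the vectors
that are constant on $P_I$. These coincide exactly when $\al$ is interior. In that
case $U_\al$ is the product of a linear space and a bounded open convex set of
dimension $\dim P_I$, which gives the first assertion.

Otherwise there are a recession vector $u$ and a defining inequality $\ell<c$ with
$\ell(u)<0$. Moving in the direction $-u$ preserves $\R^n\setminus U_\al$ and retracts
it onto the half-space $\ell\ge c$. So the relative cohomology vanishes.
\end{proof}

\begin{proposition}\label{torus}
There is a spectral sequence converging to $\tH^*(W;G)$ whose first page has one copy
of $G$, in total degree $\dim P_I-|I|$, for each nonempty interior $I$-tuple. In
particular, $\tH^j(W;G)=0$ for
\[
 j<e:=\min_{I\ne\emptyset}\,(\dim P_I-|I|).
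\]
\end{proposition}

\begin{proof}
This is the hypercohomology spectral sequence of $\cN'$, whose first page is given by
Lemma~\ref{oneregion}.
\end{proof}

\begin{remark}\label{same}
If $P_i=d_i\Delta$ for all $i$, where $\Delta$ is the standard simplex, then the
interior tuples are the positive tuples of the homogenized system. The spectral
sequence has a single row, so the complex $C$ computes $\tH^*(W;G)$ as well.
\end{remark}

\section{The resultant complex}\label{resultant}

In this section the $f_i$ are forms, $1\le k\le n$, and $F_1,\dots,F_k$ are arbitrary
lifts over $K$. The scheme $X$ that they define is nonempty, but it may be singular
and may have dimension greater than $n-k$. We take $G=K$.

The Sylvester matrix of \cite{IR2} represents the map $(p,q)\mapsto pf+qg$. We use the
same map in several variables, that is, the Macaulay matrix of the $F_i$, in degree
$D-n-1$.

\begin{definition}
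The \textbf{resultant complex} $M$ of $F_1,\dots,F_k$ has terms
\[
 M^{-j}=\bigoplus_{|I|=j}(S_{d_I-n-1})^*,\qquad 0\le j\le k .
\]
Its differential is the alternating sum of the transposes of multiplication by the
$F_i$.
\end{definition}

Thus $M^0=0$, and $H^{-k}(M)$ is dual to the cokernel $(S/(F_1,\dots,F_k))_{D-n-1}$
of the Macaulay matrix. If the $F_i$ form a regular sequence, its dimension is
\begin{equation}\label{genus}
 g(d_1,\dots,d_k):=\text{the coefficient of } t^{D-n-1}\text{ in }
 \frac{\prod_i(1-t^{d_i})}{(1-t)^{n+1}} .
\end{equation}
For $k<n$ this is the geometric genus of a smooth complete intersection of these
degrees. For $k=n$ it is $d_1\cdots d_n-1$.

Let $\cK$ be the Koszul complex of the $F_i$ on $\bP$, so that
$\cK^{-j}=\bigoplus_{|I|=j}\cO(-d_I)$. Put $F_I=\prod_{i\in I}F_i$. For a Laurent
series $h$ of degree $-n-1$, let $\res h$ be its coefficient of
$(z_0\cdots z_n)^{-1}$.

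\begin{lemma}\label{maps}
There are maps of complexes of sheaves on $\TP^n$,
\[
 \cN\xrightarrow{\ \varphi\ }\tau_*\cK\xrightarrow{\ \psi\ }M\otimes K_{\R^n},
\]
where $\varphi$ takes $1\in K_{U_\al}$ to $1/F_I$, and $\psi$ takes a section $h$ of
$\cO(-d_I)$ to the functional $p\mapsto\res(hp)$.
\end{lemma}

\begin{proof}
For $\al\in N_I$, the form $F_I$ has no zero over $U_\al$, so $\varphi$ is defined.
It commutes with the differentials because $F_i/F_I=1/F_{I\setminus i}$.

Laurent coefficients are unchanged under restriction, so $\res(hp)$ is a locally
constant function. It vanishes near any point with $x_a=-\infty$, since there $hp$ has
no negative power of $z_a$. Hence it is a section of the extension by zero $K_{\R^n}$.
Finally, $\psi$ commutes with the differentials because
$\res((F_ih)p)=\res(h(F_ip))$.
\end{proof}

Since $M^0=0$, the composite $\psi\varphi$ factors through $\cN'$. The sheaf $K_{\R^n}$
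on $\TP^n$ has cohomology $K$ in degree $n$ only. So we obtain a linear map
\[
 \rho:\tH^{n-k}(\oW;K)\longrightarrow H^{-k}(M).
\]

\begin{lemma}\label{inj}
The map $\rho$ is injective.
\end{lemma}

\begin{proof}
By Proposition~\ref{proj}, the source of $\rho$ is a subspace of $C^{n-k}$, and its
target is a subspace of $M^{-k}$. The map $\rho$ is the restriction of the map
$C^{n-k}\to M^{-k}$ that takes a positive $[k]$-tuple $\al$ to
\[
 \rho_\al:\ p\longmapsto\res\big(p/F_{[k]}\big),
\]
with $1/F_{[k]}$ expanded over $U_\al$. It suffices to show that the $\rho_\al$ are
linearly independent.

For a positive $[k]$-tuple $\bt$, let $m_\bt$ be the product of the terms of
$F_1,\dots,F_k$ with exponents $\bt_1,\dots,\bt_k$. It is divisible by
$z_0\cdots z_n$, so $p_\bt=m_\bt/(z_0\cdots z_n)$ lies in $S_{D-n-1}$. The number
$\rho_\al(p_\bt)$ is the constant term of $m_\bt/F_{[k]}$ over $U_\al$.

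Choose $x\in U_\al$, and let
$\|\sum b_\gamma z^\gamma\|=\max|b_\gamma|\exp(\gamma\cdot x)$ be the Gauss norm at
$x$. Each $F_i$ is dominated at $x$ by its term of exponent $\al_i$. Hence
$m_\al/F_{[k]}=1+h$ with $\|h\|<1$. For $\bt\ne\al$ we have $\|m_\bt/m_\al\|<1$ by
\eqref{dom}, and therefore $\|m_\bt/F_{[k]}\|<1$. The constant term of a series has
absolute value at most its norm. So the square matrix $(\rho_\al(p_\bt))$ is congruent
to the identity modulo the maximal ideal of the valuation ring, and is invertible.
\end{proof}

Our main result now follows.

\begin{theorem}\label{main}
Let $f_1,\dots,f_k$ be any supertropical forms in $n+1$ variables, of degrees
$d_i\ge1$, where $1\le k\le n$. Let $\oW\subset\TP^n$ be their set of common roots.
\begin{enumerate}
\item $\tH^j(\oW;G)=0$ for all $j<n-k$ and all $G$. In particular, $\oW$ is nonempty,
and it is connected if $k<n$.
\item $\tH^{n-k}(\oW;\Z)$ is free, of rank at most $g(d_1,\dots,d_k)$.
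\item For every choice of lifts, over any complete non-archimedean field $K$, the map
\[
 \tau^*:H^j(\oW;K)\longrightarrow H^j(X^\an;K)
\]
is injective for $j\le n-k$. Dually, every class in $H_j(\oW;K)$ with $j\le n-k$ is
the image of a cycle on $X^\an$, and so is represented by a cycle on $\Trop X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The complex $C$ of Proposition~\ref{proj} begins in degree $n-k$.

(ii) For the same reason, $\tH^{n-k}(\oW;\Z)$ is a subgroup of the free group
$C^{n-k}$. To bound its rank, choose a point $x_\al\in U_\al\cap\R^n$ for every tuple
$\al$. Add to each $f_i$ all missing monomials of degree $d_i$, with ghost
coefficients so small that every $x_\al$ stays in its region. The regions of the
tangible exponents can only shrink, so the tuples, and hence the complex $C$, are
unchanged.

Take $K$ of characteristic $0$ with value group $\R$. Every coefficient of a lift of
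the new system can be chosen in infinitely many ways. So the lifts are Zariski dense
among all systems of degrees $d_1,\dots,d_k$, and one of them is a regular sequence.
Now apply Lemma~\ref{inj} and \eqref{genus}.

(iii) For $j<n-k$ the assertion follows from (i), since $X\neq\emptyset$. Let $j=n-k$.
The map $\varphi$ is adjoint to a map $\tau^{-1}\cN\to\cK$ on $\bP$, which gives a
commutative diagram
\[
\begin{array}{ccccc}
 H^j(\TP^n,\cN)&\longrightarrow&H^j(\bP,\tau^{-1}\cN)&\longrightarrow&
   H^j(X^\an,\tau^{-1}\cN|_{X^\an})\\[1mm]
 \downarrow&&\downarrow&&\downarrow\\[1mm]
 H^j(\TP^n,\tau_*\cK)&\longrightarrow&H^j(\bP,\cK)&\longrightarrow&
   H^j(X^\an,\cK|_{X^\an}).
\end{array}
\]
Here restriction means restriction of sheaves to a closed subset. By
Lemma~\ref{resol} and the inclusion $\tau(X^\an)\subset\oW$, the composite of the top
row is $\tau^*$. The first map of the bottom row is an isomorphism by \eqref{tate}.
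The second is an isomorphism because $\cK$ is exact off $X^\an$, where one of the
$F_i$ is locally invertible.

Consequently a class $a$ with $\tau^*a=0$ is killed by $\varphi$, and thus by
$\psi\varphi$. By Lemma~\ref{inj}, the image of $a$ in $\tH^{n-k}(\oW;K)$ is zero. If
$k<n$, this means that $a=0$. If $k=n$, it means that $a$ is a constant function,
which must be zero since it vanishes on the nonempty set $\Trop X$.
\end{proof}

\begin{remark}
The range in (iii) cannot be enlarged. If $f_1=f_2$ is a tangible plane cubic with a
loop, then $H^1(\oW;K)\ne0$, whereas generic lifts meet in finitely many points. The
bound in (ii) is attained for $k=n$ by transversal intersections with all
multiplicities one. For $k<n$ and equal degrees, Example~\ref{lower} shows that it is
asymptotically attained.
\end{remark}

\begin{corollary}\label{curves}
Suppose that $K$ is algebraically closed and nontrivially valued, that $k=n-1$, and
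that $X$ is a smooth curve. Then the toric rank of the Jacobian of $X$ is at least
$b_1(\oW)$. In particular, if $b_1(\oW)=g(d_1,\dots,d_{n-1})$, then $X$ is a Mumford
curve.
\end{corollary}

\begin{proof}
The space $X^\an$ retracts onto a finite graph whose first Betti number is the toric
rank, and $X$ is a Mumford curve iff this number equals the genus
\cite[Ch.~4]{Be1}. Apply Theorem~\ref{main}(iii) with $j=1$.
\end{proof}

The number $b_1(\oW)$ is computed by the complex $C$, and so depends only on the
absolute values of the coefficients. The lifting theorem also has a local form.

\begin{proposition}\label{local}
For every open convex set $\Omega\subset\R^n$ and every choice of lifts, the map
\[
 H_c^{n-k}(\oW\cap\Omega;K)\longrightarrow H_c^{n-k}(X^\an\cap\tau^{-1}\Omega;K)
\]
is injective.
\end{proposition}

\begin{proof}
Restrict all sheaves to $\Omega$ and use compact supports. Each term of $\cN$,
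including $\cN^0$, now has cohomology in degree $n$ only. So the source is a subspace
of the vector space whose basis consists of the $[k]$-tuples $\al$ with
$U_\al\cap\Omega\ne\emptyset$. In the definition of $M$, replace $S_{d_I-n-1}$ by
$S_{d_I}$. In the definition of $\psi$, replace $\res$ by the constant term and
$K_{\R^n}$ by $K_\Omega$. The proof of Lemma~\ref{inj}, with $m_\bt$ in place of
$p_\bt$, shows that $\psi\varphi$ is injective on $H_c^{n-k}$. Since $\tau$ is proper,
the diagram in the proof of Theorem~\ref{main}(iii) holds with compact supports, and
the assertion follows.
\end{proof}

In particular, a point near which $\oW\cap\R^n$ is a manifold of dimension $n-k$ lies
on $\Trop X$. For $k=n$, every bounded component of $\oW\cap\R^n$ meets $\Trop X$. For
tangible forms, these two special cases are contained in \cite{OP} and \cite{Rab}
respectively.

\section{B\'ezout's theorems}

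Taking $k=n$ in Theorem~\ref{main} gives the projective statement at once.

\begin{theorem}[\textbf{B\'ezout's theorem for components}]\label{bezproj}
The common root set in $\TP^n$ of any $n$ supertropical forms of degrees
$d_1,\dots,d_n\ge1$ has at least one and at most $d_1\cdots d_n$ connected components.
For any lifts, each component meets $\Trop X$.
\end{theorem}

Distinct components of $W$ may be joined at the boundary of $\TP^n$, so tangible roots
require a separate argument. For tangible polynomials the next result also follows
from \cite{Ren}, where the proof uses algebraic geometry.

\begin{theorem}\label{bezaff}
If $k=n$ and $\MV(P_1,\dots,P_n)>0$, then $W$ has at least one and at most
$\MV(P_1,\dots,P_n)$ connected components.
\end{theorem}

\begin{proof}
Here $e=0$ in Proposition~\ref{torus}, so $W\ne\emptyset$. Let
$U^\varepsilon_{i,\al}$ be the set on which the term of exponent $\al$ exceeds all
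other terms of $f_i$ by more than $\varepsilon$. Let $W^\varepsilon\supset W$ be the
complement of the union of these sets, over all $i$ and all tangible $\al$.
Lemma~\ref{resol}, Lemma~\ref{oneregion} and Proposition~\ref{torus} apply verbatim to
these smaller regions. For small $\varepsilon>0$ the tuples are unchanged. The
inclusions of regions then induce an isomorphism of first pages, and so
$\tH^*(W^\varepsilon;\Z)\cong\tH^*(W;\Z)$.

Let $f_i'$ be a tangible polynomial with the same exponents as $f_i$, and with generic
coefficients within $\varepsilon/2$ of those of $f_i$. Let $W'$ be the root set of the
$f_i'$. Each $U^\varepsilon_{i,\al}$ lies in the corresponding region of $f_i'$, so
$W'\subset W^\varepsilon$. The resulting map of spectral sequences is injective on the
first page, since it takes each interior tuple to itself. Neither first page has a
term of negative total degree. Hence, in total degree $0$, each limit page is a
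subgroup of the first page. It follows that
$\tH^0(W^\varepsilon;\Z)\to\tH^0(W';\Z)$ is injective. By \S\ref{stable}, the set $W'$
is nonempty and has at most $\MV(P_1,\dots,P_n)$ points.
\end{proof}

In the plane no hypothesis is needed. This proves the conjecture of
\cite[\S6.2]{IR2}, over the real supertropical semifield.

\begin{theorem}\label{plane}
The tangible root sets of two supertropical polynomials in two variables, of degrees
$d_1,d_2\ge1$, intersect in at most $d_1d_2$ connected components.
\end{theorem}

\begin{proof}
If $\MV(P_1,P_2)>0$, apply Theorem~\ref{bezaff}. Otherwise there are two cases.

Suppose that one polynomial, say $f_1$, is a monomial, and that $\dim P_2=2$. Then $W$
is empty or equals $Z(f_2)$, which is connected by Proposition~\ref{torus}.

In the remaining case $\dim(P_1+P_2)\le1$. Then $W$ is the preimage, under a linear
projection, of the complement in $\R$ of a union of open intervals, one for each
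nonempty region of a tangible exponent. The exponents of $f_i$ are collinear, so there
are at most $d_i+1$ of them, and the extreme ones give unbounded intervals. Hence $W$
has at most $1+(d_1-1)+(d_2-1)\le d_1d_2$ components.
\end{proof}

\begin{example}
For $n\ge3$, the bound $d_1\cdots d_n$ can fail in $\R^n$ when the mixed volume is
zero. Writing $c^\nu$ for a ghost coefficient, let
\begin{gather*}
 f_1=0+\la_1\la_2+(-2)\la_1^2+(-2)\la_2^2,\\
 f_2=0+(-2)^\nu\la_1+(\tfrac12)^\nu\la_2,\qquad
 f_3=0+(\tfrac12)^\nu\la_1+(-2)^\nu\la_2 .
\end{gather*}
In the plane, $Z(f_1)$ consists of the segment from $(1,-1)$ to $(-1,1)$, a ray in the
direction $(1,1)$ from each endpoint, a downward ray from $(1,-1)$, and a leftward ray
from $(-1,1)$. The other two equations remove the quadrants
$\{x_1<2,\ x_2<-\frac12\}$ and $\{x_1<-\frac12,\ x_2<2\}$. What remains is a segment
and two rays, pairwise disjoint. Viewed in three variables, the system therefore has
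three components, although $d_1d_2d_3=2$.
\end{example}

\subsection{More equations than unknowns}

The following lemma says that a polynomial which does not cut $\Sigma_I$ cannot change
its dominant exponents along $\Sigma_I$.

\begin{lemma}\label{const}
Let $l\notin I$ and $x\in\Sigma_I\setminus\Sigma_{I\cup\{l\}}$. Then $f_l$ has the
same dominant exponents at all points of $\Sigma_I$ sufficiently near $x$.
\end{lemma}

\begin{proof}
There is a set $J\subset I$ with $\dim(Q_J(x)+Q_l(x))\le|J|\le\dim Q_J(x)$. So
$\dim Q_J(x)=|J|$, and $Q_l(x)$ is parallel to the affine span of $Q_J(x)$. For $y$
near $x$, the dominant exponents at $y$ are those dominant exponents at $x$ that
maximize the linear function $y-x$. If $y\in\Sigma_I$, the face $Q_J(y)$ of $Q_J(x)$
has dimension at least $|J|$, and so is all of $Q_J(x)$. Thus $y-x$ is constant on
$Q_J(x)$, and hence on $Q_l(x)$.
\end{proof}

The next theorem answers the second question of \cite{Ren} for full-dimensional Newton
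polytopes, and its proof adapts his choice of a maximal set of equations. For such
polytopes it extends the bound of \cite{DG} from isolated points to all components.

\begin{theorem}\label{over}
Suppose that $k\ge n$, that $\dim P_i=n$ for all $i$, and that all $d_i\le d$. Then
every connected component of $W$ meets $\Sigma_I$ for some $I$ with $|I|=n$, and
\[
 b_0(W)\le\sum_{|I|=n}\MV_I\le\binom kn d^n .
\]
If the $f_i$ are tangible, both bounds may be divided by $k-n+1$.
\end{theorem}

\begin{proof}
Let $Y$ be a component. Choose $I$ maximal such that $Y$ meets $\Sigma_I$, noting that
$\Sigma_\emptyset=\R^n$. By Lemma~\ref{const}, the dominant exponents of each $f_l$
with $l\notin I$ are locally constant on $\Sigma_I$ near any point of
$Y\cap\Sigma_I$. So the nearby points of $\Sigma_I$ are roots of all the polynomials.
Hence $Y\cap\Sigma_I$ is open and closed in $\Sigma_I$, and contains a component
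$\Gamma$ of $\Sigma_I$.

Suppose that $|I|<n$, and choose $l\notin I$. The dominant exponents of $f_l$ are
constant on $\Gamma$. Thus $\Gamma$ lies in a closed cell of $f_l$, and this cell
contains no line because $\dim P_l=n$. Choose a generic integer vector $u$ such that
$u\cdot y$ is proper and bounded below on the cell. Let $x$ be a point at which it
attains its minimum on $\Gamma$. Near $x$, the set $\Sigma_I-x$ agrees with the stable
intersection of the tropical fans dual to the polytopes $Q_i(x)$, $i\in I$. Since $u$
is generic and $|I|<n$, these polytopes together with the segment $[0,u]$ satisfy the
condition of \S\ref{stable}(i). So this stable intersection, which is a fan, meets the
hyperplane $u\cdot y=-1$. This contradicts the choice of $x$. Hence $|I|=n$, and the
bound follows from \S\ref{stable}(ii).

Now suppose that the $f_i$ are tangible, and take $x\in Y\cap\Sigma_I$. Choose a basis
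$(v_i)_{i\in I}$ of $\R^n$ with $v_i$ parallel to $Q_i(x)$. For each $l\notin I$, the
polytope $Q_l(x)$ is not a point, so a nonzero vector parallel to it can be exchanged
for some $v_i$. Thus $x$ lies in $\Sigma_{I'}$ for at least $k-n+1$ sets $I'$ of size
$n$.
\end{proof}

\section{Betti numbers of root sets}

We next ask how large the Betti numbers of $W$ can be, for any number of equations and
any Newton polytopes. We begin with a construction.

\begin{example}\label{lower}
Let $d>n$. For generic vectors $y_1,\dots,y_k$ and a large number $R$, put
\[
 f_i=\sum_{\al}\big(-\|\al\|^2-R\,\al\cdot y_i\big)\la^\al .
\]
Here $\al$ runs over the lattice points of $d\Delta$, and $\|\cdot\|$ is the Euclidean
norm. Declare the vertices of $d\Delta$ to be ghost and all other exponents tangible.
We claim that, for $1\le r\le\min(k,n)$,
\begin{equation}\label{lowerb}
 \tilde b_{n-r}(W)\ \ge\ \binom kr
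 \sum_{\substack{m_1+\dots+m_r=n\\ m_i\ge1}}\ \prod_{i=1}^r
 \left(\binom{d-1}{m_i}-1\right).
\end{equation}

Fix $I$ with $|I|=r$ and positive integers $(m_i)_{i\in I}$ with sum $n$. Put $m_l=0$
for $l\notin I$. Let $\sigma_i(v)$ be the face of $\Delta$ on which $v-y_i$ is
maximal. The $y_i$ define a fine mixed subdivision of $k\Delta$. It has a cell of type
$m$, because the mixed volume of $n$ copies of $\Delta$ is positive. So there is a
point $v$ at which the faces $\sigma_i=\sigma_i(v)$ have dimensions $m_i$, and their
direction spaces form a direct sum decomposition of $\R^n$.

At the point $Rv+w$, the term of $f_i$ of exponent $\al$ has the value
\[
 -\|\al\|^2+\al\cdot w+R\,\al\cdot(v-y_i).
\]
When $w$ stays in a fixed bounded set and $R$ is large, only exponents in $d\sigma_i$
can be dominant. Let $B_i$ be the set of the $\binom{d-1}{m_i}$ lattice points in the
relative interior of $d\sigma_i$, for $i\in I$. By strict concavity of $-\|\al\|^2$,
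each $\al_i\in B_i$ dominates the other exponents of $d\sigma_i$ for $w$ in a nonempty
open set. This set is the preimage of a bounded set under restriction of $w$ to the
direction space of $\sigma_i$. By the direct sum decomposition, these sets have a
nonempty bounded intersection as $i$ runs over $I$. Hence, for large $R$, every
$\al\in\prod_{i\in I}B_i$ is an interior $I$-tuple. Moreover, on $U_\al$ each $f_l$
with $l\notin I$ is dominated by a ghost vertex, so $\al$ extends to no larger tuple.

Now use the complex $C$, as in Remark~\ref{same}. The tensor product, over $i\in I$,
of the spaces of vectors in $\mathbb Q^{B_i}$ with coordinate sum zero consists of
cocycles of degree $n-r$. No coboundary involves any of the tuples just constructed,
since they do not extend. Different choices of $I$ and $m$ use disjoint sets of
tuples. This proves \eqref{lowerb}.
\end{example}

For $r=n$ we get $b_0(W)>\binom kn(d-2)^n$. So the first bound of Theorem~\ref{over}
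is asymptotically sharp as $d\to\infty$. For $r=k\le n$, the right side of
\eqref{lowerb} has the same leading term as $g(d,\dots,d)$.

\begin{theorem}\label{betti}
Fix $n$, and let $0\le j\le n-1$, $k\ge n$ and $d\ge2n+2$. Up to positive factors
depending only on $n$, the maximum of $b_j(W)$ over all systems of $k$ polynomials of
degree at most $d$ in $n$ variables is
\begin{enumerate}
\item $k^{n-j}d^n$ for supertropical polynomials;
\item $k^{n-1-j}d^n$ for tangible polynomials, that is, for tropical prevarieties.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $s$ is injective on $N_I$, we have $|N_I|\le\binom{nd+n}{n}$ whenever
$|I|\le n$.

(i) In Proposition~\ref{torus}, only sets with $|I|=\dim P_I-j\le n-j$ contribute to
degree $j$. Hence
\[
 b_j(W)\le\binom{nd+n}{n}\sum_{r=0}^{n-j}\binom kr .
\]
The lower bound is \eqref{lowerb} with $r=n-j$; it requires only $d\ge n+2$.

(ii) Here $V=Z(f_1)$ is a polyhedral complex of dimension at most $n-1$. Restricting
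to $V$ the complex $\cN$ of the system $f_2,\dots,f_k$ gives a resolution of
$\mathbb Q_W$. For an $I$-tuple $\al$ with $1\notin I$, the group
$H^q(V,\mathbb Q_{U_\al\cap V})$ contributes to total degree $q-|I|$. It vanishes for
$q\ge n$, so only sets with $|I|\le n-1-j$ contribute to degree $j$. The exact
sequence
\[
 0\to\bigoplus_\bt\mathbb Q_{U_\al\cap U_{1,\bt}}\to\mathbb Q_{U_\al}\to
 \mathbb Q_{U_\al\cap V}\to0
\]
and Lemma~\ref{oneregion} bound its dimension by one plus the number of
$(I\cup\{1\})$-tuples extending $\al$. Therefore
\[
 b_j(W)\le2\binom{nd+n}{n}\sum_{r=0}^{n-1-j}\binom{k-1}{r}.
\]

For the lower bound with $j=n-1$, let all $k$ polynomials equal the tangible
polynomial $\sum_{\al\in d\Delta}(-\|\al\|^2)\la^\al$. It has $\binom{d-1}{n}$ bounded
regions, so $\tilde b_{n-1}(W)=\binom{d-1}{n}$.

For $j\le n-2$, we imitate ghost coefficients by means of an extra variable. Let
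$\delta=\lfloor d/2\rfloor\ge n+1$. By (i), there are supertropical polynomials
$g_1,\dots,g_{k-1}$ of degree $\delta$ in $\la_1,\dots,\la_{n-1}$ whose root set $W_0$
has $b_j(W_0)$ of order $k^{n-1-j}\delta^{n-1}$. Let
$h=\sum_{a=0}^{\delta}(-a^2)\la_n^a$, and let $h_{\mathrm{odd}}$ be the sum of its
terms of odd degree. The roots of $h$ are $2a-1$ for $1\le a\le\delta$, and the
dominant exponents at $2a-1$ are $a-1$ and $a$. So at each root of $h$, the polynomial
$h_{\mathrm{odd}}$ has the same maximum as $h$, but attains it only once.

In $g_i$, multiply every tangible term by $h_{\mathrm{odd}}$ and every ghost term by
$h$, and then declare all coefficients tangible. This gives a tangible polynomial
$\hat g_i$ of degree at most $d$. On each hyperplane $x_n=2a-1$, its root set is a copy
of $Z(g_i)$. Thus the root set of $h,\hat g_1,\dots,\hat g_{k-1}$ consists of $\delta$
disjoint copies of $W_0$, which gives the required lower bound.
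\end{proof}

\subsection{B\'ezout's theorem revisited}

Theorem~\ref{betti} gives the order of growth but not the leading constants. We expect
Example~\ref{lower} to be extremal among supertropical systems.

\begin{conjecture}
Fix $n$, $k$ and $1\le r\le\min(k,n)$. As $d\to\infty$, the maximum of $b_{n-r}(W)$
over all systems of $k$ supertropical polynomials with Newton polytope $d\Delta$ is
asymptotic to the right side of \eqref{lowerb}.
\end{conjecture}

Theorem~\ref{over} proves this for $r=n$, and Theorem~\ref{main}(ii) with
Remark~\ref{same} proves it for $r=k$. We do not have a proof in general. The
obstacle is that Lemma~\ref{inj} controls the cohomology of $C$ only in its lowest
degree, where there are no coboundaries.

\end{document}
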